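\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ke}{\mathcal{K}_\epsilon}
\newcommand{\Err}{\mathcal{E}}

\title{Concentration of Doubly Stochastic Scaling under Noise \\ by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaling a Gaussian kernel matrix to be doubly stochastic cancels the effect of high-dimensional noise, even when the noise level changes from point to point. For data on a manifold, Landa and Cheng made this precise by proving entrywise concentration of the scaled matrix and its scaling factors. In this work, we give a short proof of their theorem. An exact change of variables turns the scaling equation into $u\cdot Pu\approx 1$, where $P$ is a noise-free Markov matrix. Jensen's inequality then forces $u\approx 1$, provided that one step and two steps of $P$ from the same point have overlapping distributions. The same lemma replaces the separate argument for their second theorem, on the population scaling function. Since the overlap condition is local, it also gives the uniform second-order approximation that they conjectured, in every intrinsic dimension, and a concentration bound with explicit polynomial dependence on the bandwidth.
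\end{abstract}

\section{Introduction}
\subsection{Doubly stochastic normalization of the Gaussian kernel}
Graph-based methods for data analysis start from a matrix of affinities between observations $y_1,\ldots,y_n\in\mathbb{R}^m$. For a bandwidth $\epsilon>0$, write $\Ke(x,y)=\exp\{-\Vert x-y\Vert_2^2/\epsilon\}$, and let $K$ be the matrix with $K_{i,j}=\Ke(y_i,y_j)$ for $i\neq j$ and $K_{i,i}=0$. When $n\geq 3$, exactly one positive vector $\mathbf{d}=[d_1,\ldots,d_n]$ satisfies
\begin{equation}
W_{i,j}=d_iK_{i,j}d_j,\qquad\qquad \sum_{j=1}^n W_{i,j}=1,\qquad i=1,\ldots,n; \label{eq:scaling}
\end{equation}
see~\cite{LCK}. The matrix $W$ is the doubly stochastic normalization of $K$, and the $d_i$ are its scaling factors.

\subsection{The effect of noise}
Suppose that $y_i=x_i+\eta_i$, where the $x_i$ are clean points and the $\eta_i$ are independent noise vectors. In high dimension, such noise adds approximately $\Vert\eta_i\Vert_2^2+\Vert\eta_j\Vert_2^2$ to the squared distance between points $i$ and $j$~\cite{ElK,LCK}. This rescales the rows and columns of $K$, which~\eqref{eq:scaling} undoes. Landa, Coifman, and Kluger~\cite{LCK} proved the resulting robustness for fixed $n$.

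Landa and Cheng~\cite{LC} let $m$ and $n$ grow together, with the $x_i$ sampled from a manifold. Their main result, Theorem~2.1 in~\cite{LC}, describes $W$ and $\mathbf{d}$ entrywise through the solution $\rho_\epsilon$ of an integral equation. Their Theorem~2.2 approximates $\rho_\epsilon$ for small $\epsilon$. Their estimators of the density, the noise magnitudes, and manifold Laplacians are built on these two results. Related studies of small bandwidths treat the torus~\cite{WR}, approximate scalings in the $2$-norm~\cite{CL}, limit distributions~\cite{Mor}, and $L^2$ limits for the heat kernel~\cite{MP}.

\subsection{Stability of the scaling factors} \label{sec:stability}
The difficulty in such results is to show that a vector which nearly solves~\eqref{eq:scaling} is close to $\mathbf{d}$. Lemma~A.2 in~\cite{LC} follows Landa's quantitative version~\cite{Lan} of Sinkhorn's uniqueness proof~\cite{Sin}. It estimates separately the two rows at which the relative error is largest and smallest, and links them through the smallest off-diagonal entry of the matrix. A lemma of the same type is used in the recent work~\cite{LKL}. Other approaches to stability in the maximum norm use the Birkhoff--Hopf contraction theorem for strictly positive kernels, as in~\cite{Bel}, or a linearization and a fixed-point argument under the condition that every two rows overlap~\cite{DLP}.

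These arguments compare points that may lie far apart, so for the Gaussian kernel their constants are exponential in $1/\epsilon$. The analysis of $\rho_\epsilon$ in~\cite{LC} accordingly takes a different route, through a covering argument, a weak-type estimate, positive definiteness of the kernel, and a bootstrap with H\"older's inequality.

\subsection{Our results and contributions}
In Section~\ref{sec:main} we reprove the main theorem of~\cite{LC}; see Theorem~\ref{thm:main}. The proof is simpler in three respects. First, stability follows from one application of Jensen's inequality and one integration, with no use of symmetry, linearization, or iteration (Lemma~\ref{lem:stability}). Second, an exact identity collects the noise and the sampling error into a single number $\delta$. This removes the auxiliary matrices and the calculus of high-probability orders used in~\cite{LC}. Third, we bound the noise term by its moment generating function, so neither truncation nor a tail inequality for quadratic forms is needed (Lemma~\ref{lem:noise}). Beyond the definitions, the proof uses only the inequalities of Jensen, Markov, and Hoeffding. We also make explicit a restriction on the confidence parameter that is left implicit in~\cite{LC}, and show that it cannot be omitted (Proposition~\ref{prop:range}).

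In Section~\ref{sec:bandwidth} we apply Lemma~\ref{lem:stability} as $\epsilon\to0$. This proves a stronger form of Theorem~2.2 in~\cite{LC} without the four tools listed at the end of Section~\ref{sec:stability}, and it answers two questions from Section~5 of~\cite{LC}. Section~\ref{sec:discussion} contains concluding remarks. The proofs are in the appendix, where Appendices~\ref{app:lemmas} and~\ref{app:main} make up the entire proof of the main theorem.

Several ingredients are borrowed. The plan of inserting the population solution into the sample equation and appealing to stability is from~\cite{Lan,LC}. So is the device of adding the deviations from an upper and a lower bound, and the use of extreme entries goes back to~\cite{Sin}. Overlap of consecutive powers of a Markov kernel is the hypothesis of the zero-two law of Ornstein and Sucheston~\cite{OS}, although we do not use that law. The Gaussian comparison in Lemma~\ref{lem:noise} is a standard step in the proof of the Hanson--Wright inequality~\cite[Section~6.2]{Ver}. The approximate solution in Section~\ref{sec:bandwidth} is from~\cite{CL,LC}. To our knowledge, the new step is the use of Jensen's inequality to control both deviations from the same point.

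\section{Large sample behavior of the scaled matrix and its scaling factors} \label{sec:main}
We work in the model of~\cite{LC}. Let $\M\subset\mathbb{R}^m$ be a $d$-dimensional Riemannian submanifold with volume measure $\mu$, and let $q$ be a continuous, positive probability density on $\M$. The points $x_1,\ldots,x_n$ are i.i.d.\ with law $q\,d\mu$. Conditionally on them, $\eta_1,\ldots,\eta_n$ are independent, and $\eta_i$ has the law of a centered sub-Gaussian vector $\eta(x_i)$. Let $E=\max_{x\in\M}\Vert\eta(x)\Vert_{\psi_2}$ be the largest sub-Gaussian norm. We use this norm only through its standard characterization~\cite[Proposition~2.5.2]{Ver}: for a universal constant $c_0$ and $\sigma=c_0E$,
\begin{equation}
\mathbb{E}\,e^{\langle w,\eta(x)\rangle}\leq e^{\sigma^2\Vert w\Vert_2^2/2},\qquad w\in\mathbb{R}^m,\quad x\in\M. \label{eq:subgaussian}
\end{equation}

\begin{assump} \label{as:manifold}
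The manifold $\M$ is smooth and compact, has empty boundary, and lies in the closed unit ball.
\end{assump}
\begin{assump} \label{as:noise}
There is a constant $C>0$ such that $E\leq C/(m^{1/4}\sqrt{\log m})$.
\end{assump}
\begin{assump} \label{as:dimension}
There is a constant $\gamma>0$ such that $m\geq n^\gamma$.
\end{assump}

Constants may depend on $d$, $\gamma$, $C$, $q$, and $\M$, whose geometry does not change with $m$. They never depend on $m$, $n$, or $E$. The population scaling function $\rho_\epsilon$ is the unique positive continuous solution~\cite{BLN} of
\begin{equation}
\frac{1}{(\pi\epsilon)^{d/2}}\int_\M\rho_\epsilon(x)\Ke(x,y)\rho_\epsilon(y)q(y)\,d\mu(y)=1,\qquad x\in\M. \label{eq:population}
\end{equation}
Define the relative errors $\Err_{i,j}$, for $i\neq j$, and $\Err_{i,i}$ by
\begin{align}
W_{i,j}&=\frac{\rho_\epsilon(x_i)\Ke(x_i,x_j)\rho_\epsilon(x_j)}{(n-1)(\pi\epsilon)^{d/2}}\,(1+\Err_{i,j}), \label{eq:W}\\
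d_i&=\frac{\rho_\epsilon(x_i)}{\sqrt{(n-1)(\pi\epsilon)^{d/2}}}\exp\left(\frac{\Vert\eta_i\Vert_2^2}{\epsilon}\right)(1+\Err_{i,i}), \label{eq:d}
\end{align}
and set
\begin{equation*}
R=\max\left\{E\sqrt{\log m},\;E^2\sqrt{m\log m},\;\sqrt{\frac{\log n}{n}}\right\}.
\end{equation*}

\begin{theorem}[Landa and Cheng~\cite{LC}] \label{thm:main}
Under Assumptions~\ref{as:manifold}--\ref{as:dimension}, for each $\epsilon>0$ there is $C'(\epsilon)>0$ such that for every $t\geq1$ and all sufficiently large $m$ and $n$,
\begin{equation}
\max_{i,j}|\Err_{i,j}|\leq t\,C'(\epsilon)R \label{eq:main}
\end{equation}
with probability at least $1-n^{-t}$. More precisely, this holds whenever $n\geq3$ and $t\,C'(\epsilon)R\leq1$.
\end{theorem}

The only role of Assumption~\ref{as:noise} is to ensure that $R\to0$ as $m,n\to\infty$, so that the last condition is eventually met.

The proof is given in Appendix~\ref{app:main}, and its idea is as follows. The vector $u_i=1+\Err_{i,i}$ satisfies $u\cdot Pu\approx1$ for a Markov matrix $P$. Suppose for a moment that $u\cdot Pu=1$ exactly, and let $u$ attain its maximum $U$ at $z$. Then $1/U\leq u\leq U$, and by Jensen's inequality,
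\begin{equation*}
Pu(z)=\frac1U,\qquad\qquad P^2u(z)=P(1/u)(z)\geq\frac{1}{Pu(z)}=U.
\end{equation*}
Thus a walk from $z$ finds $u=1/U$ after one step and $u=U$ after two. If some point can be reached both ways, then $U=1$. Lemma~\ref{lem:stability} is this argument with the errors retained.

In~\cite{LC}, the thresholds for $m$ and $n$ are written as $m_0(\epsilon)$ and $n_0(\epsilon)$, with no dependence on $t$. However, the proof there linearizes functions of the error, which requires $tR$ to be bounded, and in the later work~\cite[Definition~B.3]{LKL} the threshold does depend on $t$. The next proposition shows that this reading is forced, and gives a version that is valid for all $t$. Its proof is in Appendix~\ref{app:range}.

\begin{proposition} \label{prop:range}
Fix $\epsilon>0$.
\begin{enumerate}
\item[(a)] Under Assumptions~\ref{as:manifold} and~\ref{as:dimension}, there is $\widetilde C(\epsilon)>0$ such that for all $n\geq3$ and all $t\geq1$, we have $\max_{i,j}|\log(1+\Err_{i,j})|\leq t\,\widetilde C(\epsilon)R$ with probability at least $1-n^{-t}$.
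\item[(b)] There is a model satisfying Assumptions~\ref{as:manifold}--\ref{as:dimension} in which, for any $m=n\geq3$ and any value of $C'(\epsilon)$, the bound~\eqref{eq:main} fails with probability greater than $n^{-t}$ for all sufficiently large $t$.
\end{enumerate}
\end{proposition}

\section{Applications to small bandwidths} \label{sec:bandwidth}
For the Gaussian kernel, one step and two steps from $z$ already overlap inside the ball of radius $\sqrt\epsilon$ around $z$, by an amount that stays bounded below as $\epsilon\to0$. Hence Lemma~\ref{lem:stability} applies with a constant independent of the bandwidth.

\subsection{Uniform approximation of the scaling function}
Let $\Delta_\M$ be the negative Laplace--Beltrami operator, and write $G_\epsilon f(x)=(\pi\epsilon)^{-d/2}\int_\M\Ke(x,y)f(y)\,d\mu(y)$. We use the expansion of Coifman and Lafon~\cite[Lemma~8]{CoL}: under Assumption~\ref{as:manifold}, there is a smooth function $\omega$, determined by $\M$, such that for each $f\in\mathcal{C}^4(\M)$,
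\begin{equation}
G_\epsilon f=f+\frac\epsilon4\left(\omega f-\Delta_\M f\right)+\mathcal{O}(\epsilon^2) \label{eq:expansion}
\end{equation}
uniformly on $\M$. The following result is proved in Appendix~\ref{app:rho}.

\begin{theorem} \label{thm:rho}
Under Assumption~\ref{as:manifold}, $\rho_\epsilon\to q^{-1/2}$ uniformly on $\M$ as $\epsilon\to0$. If also $q\in\mathcal{C}^6(\M)$, then
\begin{equation}
\max_{\M}\left|\rho_\epsilon-q^{-1/2}F_\epsilon\right|=\mathcal{O}(\epsilon^2),\qquad\qquad F_\epsilon=1-\frac\epsilon8\left(\omega-\frac{\Delta_\M\sqrt q}{\sqrt q}\right). \label{eq:rho}
\end{equation}
\end{theorem}

Theorem~2.2 in~\cite{LC} gives the rate $\epsilon^2$ in $L^p$ for $p<4/3$. For $d\leq5$, it also gives this rate in $L^2$ and the uniform rate $\epsilon^{2-d/4}$. All three bounds follow from~\eqref{eq:rho}, which is conjectured in Section~5 of~\cite{LC}. In particular, Assumption~5 of that paper, under which its inference results are stated, holds with $\beta=1$ for every $d$.

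\begin{remark}
In the arXiv version of~\cite{LC}, the Laplacian in $F_\epsilon$ is applied to $q^{-1/2}$ rather than $\sqrt q$. We treat this as a misprint, since the cancellation~\eqref{eq:cancellation}, which that paper also uses, requires $\sqrt q$.
\end{remark}

\subsection{Dependence of the error on the bandwidth}
Section~5 of~\cite{LC} also asks how $C'(\epsilon)$ depends on $\epsilon$. Set
\begin{equation*}
R_\epsilon=\max\left\{\frac{E\sqrt{\log m}}{\epsilon},\;\frac{E^2\sqrt{m\log m}}{\epsilon},\;\sqrt{\frac{\log n}{n\epsilon^{d/2}}}\right\}.
\end{equation*}

\begin{theorem} \label{thm:explicit}
Under Assumptions~\ref{as:manifold} and~\ref{as:dimension}, there are $\epsilon_0,C''>0$ such that for all $\epsilon\leq\epsilon_0$, $n\geq3$, and $t\geq1$ with $t\,C''R_\epsilon\leq1$, we have $\max_{i,j}|\Err_{i,j}|\leq t\,C''R_\epsilon$ with probability at least $1-n^{-t}$.
\end{theorem}

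Thus one can take $C'(\epsilon)=C''\max\{\epsilon^{-1},\epsilon^{-d/4}\}$ for small $\epsilon$. The last term of $R_\epsilon$ is the familiar stochastic error of a kernel density estimator. The proof is in Appendix~\ref{app:explicit}.

\section{Discussion} \label{sec:discussion}
The sample and population results of~\cite{LC} are two instances of one stability estimate. Some overlap condition is needed for that estimate: if $P$ is bipartite, then the function equal to $U$ on one side and $1/U$ on the other solves $u\cdot Pu=1$ for every $U>0$. This is the situation when rows and columns are scaled by different vectors, so our argument does not directly cover the two-sided problems of~\cite{Lan,DLP,Bel}. We have also not determined whether the factor $1/\epsilon$ in the noise terms of Theorem~\ref{thm:explicit} can be improved.

\begin{appendices}

\section{Supporting lemmas} \label{app:lemmas}
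\subsection{Stability from one step and two steps}
For a Markov kernel $P$, write $Pu(x)=\int u(y)P(x,dy)$. On a finite set, $P$ is a row-stochastic matrix and $Pu$ is the matrix--vector product.

\begin{lemma} \label{lem:stability}
Let $P$ be a Markov kernel, and let $u$ be a positive measurable function that attains its maximum at $z$ and satisfies $e^{-\delta}\leq u\cdot Pu\leq e^{\delta}$ everywhere. Suppose that $P(z,\cdot)\geq\lambda$ and $P^2(z,\cdot)\geq\lambda$ for a nonnegative measure $\lambda$ of total mass $\kappa\in(0,1]$. If $\delta\leq\kappa/10$, then $|\log u|\leq6\delta/\kappa$ everywhere.
\end{lemma}
\begin{proof}
Put $U=u(z)$ and $L=e^{-\delta}/U$. Then $L\leq e^{-\delta}/Pu\leq u\leq U$ and $Pu(z)\leq e^{2\delta}L$. By Jensen's inequality,
\begin{equation*}
P^2u(z)\geq e^{-\delta}P(1/u)(z)\geq\frac{e^{-\delta}}{Pu(z)}\geq e^{-2\delta}U.
\end{equation*}
Since $u-L$ and $U-u$ are nonnegative, and $\delta\leq 1/10$,
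\begin{align*}
\kappa(U-L)&=\int(u-L)\,d\lambda+\int(U-u)\,d\lambda\\
&\leq\left[Pu(z)-L\right]+\left[U-P^2u(z)\right]\leq(e^{2\delta}-e^{-2\delta})U\leq5\delta U.
\end{align*}
Hence $L/U\geq1-5\delta/\kappa\geq e^{-10\delta/\kappa}$. So $\log u$ lies in the interval $[\log L,\log U]$, which has midpoint $-\delta/2$ and length at most $10\delta/\kappa$.
\end{proof}

\subsection{Concentration of the cross terms}
For $i\neq j$, define $\xi_{i,j}=\langle\eta_i,\eta_j\rangle-\langle x_i-x_j,\eta_i-\eta_j\rangle$, so that
\begin{equation}
\Vert y_i-y_j\Vert_2^2=\Vert x_i-x_j\Vert_2^2+\Vert\eta_i\Vert_2^2+\Vert\eta_j\Vert_2^2-2\xi_{i,j}. \label{eq:distance}
\end{equation}

\begin{lemma} \label{lem:noise}
Under Assumption~\ref{as:manifold}, for any $i\neq j$ and $s>0$, we have $|\xi_{i,j}|\leq\frac32\sigma^2\sqrt{s(m+s)}+4\sigma\sqrt s$ with probability at least $1-4e^{-s}$.
\end{lemma}
\begin{proof}
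We may assume $\sigma>0$. Condition on the clean points, and let $g$ be an independent standard normal vector in $\mathbb{R}^m$. Take $\theta=\pm\sigma^{-2}\sqrt{s/(m+s)}$, and apply~\eqref{eq:subgaussian} first to $\eta_i$ and then to $\eta_j$:
\begin{equation*}
\mathbb{E}\,e^{\theta\langle\eta_i,\eta_j\rangle}\leq\mathbb{E}\,e^{\theta^2\sigma^2\Vert\eta_j\Vert_2^2/2}=\mathbb{E}\,e^{\theta\sigma\langle g,\eta_j\rangle}\leq\mathbb{E}\,e^{\theta^2\sigma^4\Vert g\Vert_2^2/2}=(1-\theta^2\sigma^4)^{-m/2}=\left(1+\frac sm\right)^{m/2}\leq e^{s/2}.
\end{equation*}
For $\theta=\pm\sqrt s/(2\sigma)$, the bounds~\eqref{eq:subgaussian} and $\Vert x_i-x_j\Vert_2\leq2$ give $\mathbb{E}\,e^{\theta\langle x_i-x_j,\eta_i-\eta_j\rangle}\leq e^{4\theta^2\sigma^2}=e^s$. By Markov's inequality, the two inner products exceed $\frac32\sigma^2\sqrt{s(m+s)}$ and $4\sigma\sqrt s$, respectively, in absolute value with probability at most $2e^{-s}$ each.
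\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{app:main}
\paragraph{Change of variables.}
Let $k(x,y)=(\pi\epsilon)^{-d/2}\rho_\epsilon(x)\Ke(x,y)\rho_\epsilon(y)$. By compactness, $a\leq k\leq b$ for constants $0<a\leq1\leq b$ that depend on $\epsilon$. Put $u_i=1+\Err_{i,i}>0$. Substituting~\eqref{eq:d} and~\eqref{eq:distance} into $W_{i,j}=d_iK_{i,j}d_j$ gives, for $i\neq j$,
\begin{equation}
W_{i,j}=\frac{k(x_i,x_j)}{n-1}\,u_iu_j\,e^{2\xi_{i,j}/\epsilon},\qquad\text{that is,}\qquad 1+\Err_{i,j}=u_iu_j\,e^{2\xi_{i,j}/\epsilon}. \label{eq:identity}
\end{equation}
Define a Markov matrix $P$ with zero diagonal, and a number $\delta$, by
\begin{equation*}
r_i=\frac1{n-1}\sum_{j\neq i}k(x_i,x_j),\qquad P_{i,j}=\frac{k(x_i,x_j)}{(n-1)r_i}\quad(j\neq i),\qquad \delta=\max_i|\log r_i|+\frac2\epsilon\max_{i\neq j}|\xi_{i,j}|.
\end{equation*}
Equation~\eqref{eq:scaling} now reads $r_iu_i\sum_{j\neq i}P_{i,j}u_je^{2\xi_{i,j}/\epsilon}=1$. Therefore $e^{-\delta}\leq u\cdot Pu\leq e^\delta$.

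\paragraph{Stability.}
Let $\alpha=a/b$ and $\kappa=\alpha^2/2$. For $j\neq i$, we have $P_{i,j}\geq\alpha/(n-1)$, and hence $(P^2)_{i,j}\geq(n-2)\alpha^2/(n-1)^2$. As $n\geq3$, both entries are at least $\kappa/(n-1)$. So Lemma~\ref{lem:stability} applies with $\lambda$ giving mass $\kappa/(n-1)$ to each index other than $z$. Together with~\eqref{eq:identity}, it shows that
\begin{equation}
\max_{i,j}|\log(1+\Err_{i,j})|\leq13\delta/\kappa\qquad\text{whenever}\qquad\delta\leq\kappa/10. \label{eq:deterministic}
\end{equation}

\paragraph{Concentration.}
Let $s=(t+3)\log n$. Given $x_i$, the number $r_i$ is an average of $n-1$ independent variables in $[0,b]$, each with mean $1$ by~\eqref{eq:population}. Hoeffding's inequality~\cite{Hoe} gives $\Pr\{|r_i-1|>b\sqrt{s/n}\}\leq2e^{-2(n-1)s/n}\leq2e^{-s}$. Also $|\log r_i|\leq|r_i-1|/a$, since $r_i\geq a$. Apply this to the $n$ rows, and Lemma~\ref{lem:noise} to the $n(n-1)/2$ pairs. Outside an event of probability at most $2n^2e^{-s}\leq n^{-t}$,
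\begin{equation}
\delta\leq\frac ba\sqrt{\frac sn}+\frac{3\sigma^2(\sqrt{sm}+s)+8\sigma\sqrt s}{\epsilon}\leq t\,C_1(\epsilon)R. \label{eq:delta}
\end{equation}
The last step uses $t\geq1$, $s\leq4t\log n\leq(4t/\gamma)\log m$, and $\log m\leq\sqrt{m\log m}$.

Set $C'(\epsilon)=26\,C_1(\epsilon)/\kappa$. If $t\,C'(\epsilon)R\leq1$, then~\eqref{eq:delta} gives $\delta\leq\kappa/26$. Now~\eqref{eq:main} follows from~\eqref{eq:deterministic}, \eqref{eq:delta}, and the inequality $|e^v-1|\leq2|v|$ for $|v|\leq1$. \qed

\section{Proof of Proposition~\ref{prop:range}} \label{app:range}
We keep the notation of Appendix~\ref{app:main}.

(a) The bound~\eqref{eq:delta} holds for all $t\geq1$. In view of~\eqref{eq:identity} and~\eqref{eq:deterministic}, it suffices to bound $|\log u_i|$ by a constant multiple of $\delta$ when $\delta>\kappa/10$. With $\Theta=e^\delta b/a$, identity~\eqref{eq:identity} gives
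\begin{equation*}
\Theta^{-1}u_iu_j\leq(n-1)W_{i,j}\leq\Theta u_iu_j,\qquad i\neq j.
\end{equation*}
Fix $i$ and let $T=\sum_{j\neq i}u_j$. Row $i$ of $W$ sums to $1$, so $u_iT\leq(n-1)\Theta$ and $1\leq\Theta u_i\max_ju_j$. The entries outside row $i$ and column $i$ sum to $n-2$, so $(n-1)(n-2)\leq\Theta T^2$. It follows that $u_i^2\leq2\Theta^3$ for every $i$, and then that $u_i^2\geq1/(2\Theta^5)$. Thus $|\log u_i|\leq1+3\log(b/a)+3\delta$, which is at most a constant multiple of $\delta$ because $\delta>\kappa/10$.

(b) Let $\M$ be the unit circle in the span of the coordinate vectors $e_1,e_2$, with uniform density. Let $\eta_i=g_ie_3/m$, where the $g_i$ are independent standard normal variables. The assumptions hold with $\gamma=1$ and a universal $C$, and $\xi_{i,j}=g_ig_j/m^2$. Fix $m=n\geq3$. The event $\{g_1\geq\sqrt t,\ g_2,\ldots,g_n\leq-1\}$ has probability $e^{-t/2-o(t)}$ as $t\to\infty$, which eventually exceeds $n^{-t}$. On this event,~\eqref{eq:identity} gives
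\begin{equation*}
1=\sum_jW_{1,j}\leq b\,e^{-2\sqrt t/(\epsilon m^2)}\max_iu_i^2.
\end{equation*}
Hence $\max_i\Err_{i,i}\geq b^{-1/2}e^{\sqrt t/(\epsilon m^2)}-1$, which eventually exceeds any fixed multiple of $t$. \qed

\section{Proof of Theorem~\ref{thm:rho}} \label{app:rho}
In this proof $\epsilon$ is small, and no constant depends on it. Let $B_z=\{y\in\M:\Vert y-z\Vert_2\leq\sqrt\epsilon\}$. This set contains the geodesic ball of the same radius, so by compactness there is $c>0$ with
\begin{equation}
\mu(B_z)\geq c\,\epsilon^{d/2},\qquad z\in\M. \label{eq:volume}
\end{equation}
For a continuous function $F$ with $1/2\leq F\leq2$, define
\begin{equation*}
u=\frac{\rho_\epsilon\sqrt q}{F},\qquad\qquad r=\frac{F}{\sqrt q}\,G_\epsilon(F\sqrt q),\qquad\qquad Pf=\frac{G_\epsilon(fF\sqrt q)}{G_\epsilon(F\sqrt q)}.
\end{equation*}
Then $P$ is a Markov kernel, and~\eqref{eq:population} reads $u\cdot Pu=1/r$.

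Let $z$ maximize $u$, and let $\mu_z$ be the uniform probability measure on $B_z$. We have $\Ke\geq e^{-4}$ on $B_z\times B_z$, and $G_\epsilon(F\sqrt q)$ is bounded above by a constant because $G_\epsilon1\to1$ uniformly. By~\eqref{eq:volume}, there is therefore a constant $\alpha\in(0,1]$ such that $P(x,\cdot)\geq\alpha\mu_z$ for all $x\in B_z$. Both $P(z,\cdot)$ and $P^2(z,\cdot)$ then dominate $\alpha^2\mu_z$, and Lemma~\ref{lem:stability} gives
\begin{equation*}
\max_\M|\log u|\leq\frac6{\alpha^2}\max_\M|\log r|\qquad\text{whenever}\qquad\max_\M|\log r|\leq\frac{\alpha^2}{10}.
\end{equation*}

First take $F=1$. The operators $G_\epsilon$ are uniformly bounded in the maximum norm, so~\eqref{eq:expansion} and the density of smooth functions give $G_\epsilon\sqrt q\to\sqrt q$ uniformly. Hence $r\to1$, and so $u\to1$, uniformly. This is the first claim.

Now let $q\in\mathcal{C}^6(\M)$ and take $F=F_\epsilon=1+\epsilon\varphi$, where $\varphi=-(\omega-\Delta_\M\sqrt q/\sqrt q)/8\in\mathcal{C}^4(\M)$. By~\eqref{eq:expansion}, we have $G_\epsilon\sqrt q=(1-2\epsilon\varphi)\sqrt q+\mathcal{O}(\epsilon^2)$ and $G_\epsilon(\varphi\sqrt q)=\varphi\sqrt q+\mathcal{O}(\epsilon)$. Consequently,
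\begin{equation}
r=(1+\epsilon\varphi)(1-\epsilon\varphi)+\mathcal{O}(\epsilon^2)=1+\mathcal{O}(\epsilon^2) \label{eq:cancellation}
\end{equation}
uniformly. Thus $u=1+\mathcal{O}(\epsilon^2)$ uniformly, which is~\eqref{eq:rho}. \qed

\section{Proof of Theorem~\ref{thm:explicit}} \label{app:explicit}
We use $k$, $r_i$, $P$, $\delta$, and $s$ from Appendix~\ref{app:main}, and write $h=\epsilon^{d/2}$. No constant below depends on $\epsilon$. By the first part of Theorem~\ref{thm:rho} and by~\eqref{eq:volume}, there are $\epsilon_0>0$ and $0<c_1\leq1\leq c_2$ such that for all $\epsilon\leq\epsilon_0$ and $x,y\in\M$,
\begin{equation*}
k(x,y)\leq\frac{c_2}h,\qquad\quad k(x,y)\geq\frac{c_1}h\ \text{ if }\Vert x-y\Vert_2\leq2\sqrt\epsilon,\qquad\quad\int_{B_x}q\,d\mu\geq c_1h.
\end{equation*}
Let $S_i=\{j\neq i:x_j\in B_{x_i}\}$. Given $x_i$, each of $r_i$ and $|S_i|/((n-1)h)$ is an average $Z$ of $n-1$ independent variables in $[0,c_2/h]$, with $\mathbb{E}Z\geq c_1$. For such an average and $0<\theta\leq1$, the multiplicative Chernoff bound (a consequence of~\cite[Theorem~1]{Hoe}) gives
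\begin{equation*}
\Pr\{|Z-\mathbb{E}Z|>\theta\,\mathbb{E}Z\}\leq2\exp\left(-\frac{(n-1)h\,c_1\theta^2}{3c_2}\right).
\end{equation*}
Choose $\theta^2=3c_2s/(c_1(n-1)h)$, so that the right-hand side is $2e^{-s}$. If $C''$ is large enough, the hypothesis $t\,C''R_\epsilon\leq1$ ensures that $\theta\leq1/2$ and $c_1(n-1)h\geq4$.

Take a union bound over these $2n$ averages and over the pairs in Lemma~\ref{lem:noise}, and estimate the noise term as in~\eqref{eq:delta}. Outside an event of probability at most $3n^2e^{-s}\leq n^{-t}$, we obtain, for all $i$ and a constant $C_2$,
\begin{equation*}
|r_i-1|\leq\theta,\qquad\qquad|S_i|\geq\frac{c_1(n-1)h}2\geq2,\qquad\qquad\delta\leq t\,C_2R_\epsilon.
\end{equation*}
Put $\alpha=c_1^2/3$ and $\kappa=\alpha^2/2$. For distinct $j,l\in S_i\cup\{i\}$, these bounds give $P_{j,l}\geq2c_1/(3(n-1)h)\geq\alpha/|S_i|$. Hence, for $l\in S_i$, both $P_{i,l}$ and $(P^2)_{i,l}\geq(|S_i|-1)\alpha^2/|S_i|^2$ are at least $\kappa/|S_i|$. Lemma~\ref{lem:stability} therefore yields~\eqref{eq:deterministic} with this $\kappa$. Taking also $C''\geq26\,C_2/\kappa$, we conclude as in Appendix~\ref{app:main}. \qed

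\end{appendices}

\end{document}
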